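\documentclass[reqno, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\covgenus}{cov.genus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\card}[1]{\lvert #1 \rvert}

\begin{document}

\title[The minimal genus of common covers]{The minimal genus of common covers of two very general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint covering genus of two curves is the least genus of a curve which dominates both of them. Lazarsfeld and Martin showed that, for very general curves of genera $g$ and $h$, it lies between $gh$ and $\frac{5}{4}gh$ up to linear terms. We compute it exactly for all $g, h \ge 1$. The leading term is $\frac{5}{4}gh$, and the minimum is attained by the normalization of a singular fiber product of two pencils of minimal degree. For $g, h \ge 4$ no other curve attains it.
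\end{abstract}

\maketitle


\section{Introduction}

The ground field is $\CC$. Let $X$ and $Y$ be smooth projective curves of genera $g$ and $h$ and of gonalities $k$ and $l$. Choose morphisms $X \to \PP^1$ and $Y \to \PP^1$ of degrees $k$ and $l$ with no branch point in common. Their fiber product is a smooth curve of genus $(k-1)(l-1) + lg + kh$ which dominates both $X$ and $Y$. So any two curves have a common cover.

The least genus of a common cover is the \emph{joint covering genus} $\covgenus(X,Y)$, introduced by Lazarsfeld-Martin~\cite{LM} as a measure of how far apart two varieties are. Suppose that the pair $(X,Y)$ is very general and $g, h \ge 1$, so that $k = [\frac{g+3}{2}]$ and $l = [\frac{h+3}{2}]$. Then a common cover has degree at least $l$ over $X$ and at least $k$ over $Y$; Lazarsfeld-Martin~\cite[\S1]{LM}. The genus is harder to control than the degrees, because the image of a common cover in $X \times Y$ may be very singular. It is known that
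\begin{equation*}
gh + O(g+h) \le \covgenus(X,Y) \le \tfrac{5}{4}gh + O(g+h);
\end{equation*}
Lazarsfeld-Martin~\cite[Theorem~B]{LM}. The upper bound comes from fiber products, and the lower bound from the variational method of Ein~\cite{Ein} and Voisin~\cite{Voisin}. We know of no later improvement of either bound.

We determine the exact value.

\begin{maintheorem}
Let $X$ and $Y$ be very general curves of genera $g, h \ge 2$. Set $k = [\frac{g+3}{2}]$ and $l = [\frac{h+3}{2}]$. Then
\begin{equation*}
\covgenus(X,Y) = (k-1)(l-1) + lg + kh - \nu,
\end{equation*}
where
\begin{equation*}
\nu =
\begin{cases}
3 & \text{if $g$ and $h$ are even}, \\
4 & \text{if exactly one of $g$ and $h$ is odd}, \\
5 & \text{if $g$ and $h$ are odd and $\min(g,h) = 3$}, \\
6 & \text{if $g$ and $h$ are odd and $\min(g,h) \ge 5$}.
\end{cases}
\end{equation*}
If $g, h \ge 4$, then every common cover of this genus is the normalization of the fiber product of morphisms $X \to \PP^1$ and $Y \to \PP^1$ of degrees $k$ and $l$.
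\end{maintheorem}

For instance, the values for $(g,h) = (2,2)$, $(2,3)$, $(3,3)$, $(4,4)$ are $6$, $10$, $17$, $25$. In general $\covgenus(X,Y) = \frac{5}{4}gh + O(g+h)$.

The proof sorts common covers by the tensor rank of their equations in $X \times Y$. An equation of tensor rank $r+1$ gives linear series of dimension $r$ on both curves. In \S\ref{sec:lower} we treat $r \ge 2$ by combining the Brill-Noether theorem with an inequality of Ein-Voisin type. This suffices unless one of the two series is a net with Brill-Noether number zero. Such a net is rigid, so the cover maps to a ruled surface over one curve which stays fixed while the other curve varies, and adjunction on that surface gives a second inequality. For $r = 1$ the cover is a fiber product, and we bound its singularities by counting branch points.

In \S\ref{sec:construction} we construct a cover of the stated genus by placing special fibers of two minimal pencils over the same points of $\PP^1$. The case in which one curve is elliptic is settled in \S\ref{sec:elliptic}.


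\subsection*{Notations and Conventions}

Curves are irreducible and projective. A \emph{common cover} of $X$ and $Y$ is a smooth curve $Z$ with non-constant morphisms $p : Z \to X$ and $q : Z \to Y$. Its genus is denoted by $g_z$. We call it a \emph{correspondence} if $(p,q) : Z \to X \times Y$ is birational onto its image. Every common cover dominates a correspondence, so $\covgenus(X,Y)$ is the least genus of a correspondence.

Let $F_X \subset \CC$ be the algebraic closure of the field of moduli of $X$. It is a countable field over which $X$ is defined. The pair $(X,Y)$ is \emph{very general} if its moduli point lies on no proper closed subvariety, defined over $\Qbar$, of the product of the two moduli spaces, and if
\begin{equation}\label{equation:Pic}
\Pic(X \times Y) = \Pic(X) \times \Pic(Y).
\end{equation}
These conditions exclude countably many proper subvarieties; cf.~Lazarsfeld-Martin~\cite[\S1]{LM}. The first one means that $F_X$ and $F_Y$ are algebraically independent over $\Qbar$, that $F_X$ has transcendence degree $3g-3$ (or $1$ if $g=1$), and likewise for $F_Y$.

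A fiber of a morphism to $\PP^1$ has \emph{type} $(e_1, \dotsc, e_n)$ if these are its ramification indices greater than $1$.


\section{Preliminaries}

From now on $(X,Y)$ is very general, and $g, h \ge 2$ except in \S\ref{sec:elliptic}. Let $\gamma$ be the right-hand side of the formula in the Main Theorem. Set $\epsilon_x = 2k-g-2$ and $\epsilon_y = 2l-h-2$; these are the residues of $g$ and $h$ modulo $2$. Then
\begin{equation}\label{equation:gamma}
\begin{split}
\gamma - 1 &= kl + l(g-1) + k(h-1) - \nu \\
&= \tfrac{5}{4}gh + \left(1 + \tfrac{3}{4}\epsilon_y\right)g + \left(1 + \tfrac{3}{4}\epsilon_x\right)h - 1 + \tfrac{1}{4}\epsilon_x\epsilon_y - \nu.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{equation:gamma-crude}
\gamma - 1 \le \tfrac{5}{4}gh + \tfrac{7}{4}(g+h) - 4.
\end{equation}

\subsection{Correspondences}
Let $Z$ be a correspondence. By \eqref{equation:Pic}, its image $\overline{Z} \subset X \times Y$ is the divisor of a section
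\begin{equation}\label{equation:equation-of-Z}
s_0 \otimes t_0 + \dotsb + s_r \otimes t_r \in H^0(X,A) \otimes H^0(Y,B)
\end{equation}
for some line bundles $A$ and $B$. We take $r$ minimal, so that the $s_i$ are linearly independent and so are the $t_i$. Set
\begin{equation*}
a = \deg{A} = \deg{q}, \qquad b = \deg{B} = \deg{p}.
\end{equation*}
We call $(r,a,b)$ the \emph{invariants} of $Z$. Since $\overline{Z}$ contains no fiber of either projection, the $s_i$ span a base-point-free $g_a^r$ on $X$, the $t_i$ span a base-point-free $g_b^r$ on $Y$, and $r \ge 1$. Hence $a \ge k$ and $b \ge l$, as in Lazarsfeld-Martin~\cite[\S1]{LM}. If $r = 1$, then $\overline{Z}$ is the fiber product of morphisms $X \to \PP^1$ and $Y \to \PP^1$ of degrees $a$ and $b$.

\begin{lemma}[Brill-Noether theorem, {cf.~ACGH~\cite[V, \S1]{ACGH}}]\label{lemma:BN}
The variety $G_a^r(X)$ of linear series $g_a^r$ on $X$ is non-empty if and only if $a \ge r + \frac{rg}{r+1}$. In that case it has dimension $g - (r+1)(g-a+r)$.
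\end{lemma}

\subsection{Branch points}

\begin{lemma}\label{lemma:branch}
Let $\alpha : X \to \PP^1$ and $\beta : Y \to \PP^1$ be non-constant morphisms with sets of branch points $\Sigma_{\alpha}$ and $\Sigma_{\beta}$.
\begin{enumerate}[(a)]
\item $\card{\Sigma_{\alpha}} \ge 3g$, $\card{\Sigma_{\beta}} \ge 3h$, and $\card{\Sigma_{\alpha} \cup \Sigma_{\beta}} \ge 3g + 3h - 3$.

\item If $\card{\Sigma_{\alpha}} = 3g$ and $0, 1, \infty \in \Sigma_{\alpha}$, then the other points of $\Sigma_{\alpha}$ form a transcendence basis of $F_X$ over $\Qbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set containing $\Sigma_{\alpha}$, and choose the coordinate so that $0, 1, \infty \in \Sigma$. By Riemann's existence theorem, $X$ is defined over the algebraic closure of the field generated by the other $\card{\Sigma} - 3$ points. So this closure contains $F_X$. It also contains $F_Y$ if $\Sigma_{\beta} \subset \Sigma$. Both assertions follow by comparing transcendence degrees.
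\end{proof}

\subsection{Kodaira-Spencer classes}
We express variations of moduli by derivations of the field $\CC$. Let $\partial$ be such a derivation and let $W$ be a smooth projective variety. Locally $\partial$ extends to a derivation of $\OO_W$. The differences of local extensions define a class $\kappa_W(\partial) \in H^1(W, T_W)$, which is $\CC$-linear in $\partial$. For a morphism $\phi : W \to W'$ we have
\begin{equation}\label{equation:KS}
d\phi(\kappa_W(\partial)) = \phi^{\ast}\kappa_{W'}(\partial) \quad \text{in } H^1(W, \phi^{\ast}T_{W'}).
\end{equation}
A model of $W$ over a subfield killed by $\partial$ gives a global extension of $\partial$, and then $\kappa_W(\partial) = 0$. On the other hand, the maps
\begin{equation}\label{equation:KS-onto}
\kappa_X : \Der(\CC/F_Y) \to H^1(X,T_X), \qquad \kappa_Y : \Der(\CC/F_X) \to H^1(Y,T_Y)
\end{equation}
are surjective. Indeed, $X$ is a geometric generic fiber of a versal family defined over $F_Y$, and every derivation of the function field of the base extends to $\CC$. The same holds for $Y$.

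Suppose now that $W$ is a curve, that $\phi$ is non-constant, and that $W'$ has a given model over a subfield killed by $\partial$. Let $\partial'$ be the resulting extension of $\partial$ to $\OO_{W'}$. Let $N_{\phi}$ be the quotient of $\phi^{\ast}T_{W'}/T_W$ by its torsion. If $\partial_W$ is a local extension of $\partial$ to $\OO_W$, then $\partial_W \circ \phi^{\ast} - \phi^{\ast} \circ \partial'$ is a local section of $\phi^{\ast}T_{W'}$, whose class modulo $T_W$ does not depend on $\partial_W$. We get a section
\begin{equation*}
n_{\phi}(\partial) \in H^0(W, N_{\phi}),
\end{equation*}
which is again $\CC$-linear in $\partial$.


\section{Lower bounds for the genus of common covers}\label{sec:lower}

Let $Z$ be a correspondence with invariants $(r,a,b)$. We prove $g_z \ge \gamma$ first for $r \ge 2$; Proposition~\ref{proposition:r>=2}. We then prove it for $r = 1$; Proposition~\ref{proposition:r=1}.

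The first inequality is a form of the Ein-Voisin argument, which was applied to this problem in Lazarsfeld-Martin~\cite[\S3]{LM}. We include a proof because we need the linear terms.

\begin{lemma}\label{lemma:adjoint}
$g_z - 1 \ge b(g-1) + a(h-1) - \frac{1}{2}\min(a,b)$.
\end{lemma}

\begin{proof}
Set $L = p^{\ast}K_X + q^{\ast}K_Y$. Through the inclusions of $p^{\ast}K_X$ and $q^{\ast}K_Y$ in $K_Z$, a section $s \in H^0(Z,L)$ gives sections
\begin{equation*}
s' \in H^0(Z, p^{\ast}K_X + K_Z), \quad s'' \in H^0(Z, K_Z + q^{\ast}K_Y), \quad \tilde{s} \in H^0(Z, 2K_Z).
\end{equation*}
The trace $\Tr : H^0(Z, p^{\ast}K_X + K_Z) \to H^0(X, 2K_X)$ is Serre dual to the pull-back $H^1(X,T_X) \to H^1(Z, p^{\ast}T_X)$. For $\partial \in \Der(\CC/F_Y)$, it follows from \eqref{equation:KS} that
\begin{equation*}
\langle \kappa_X(\partial), \Tr{s'} \rangle
= \langle p^{\ast}\kappa_X(\partial), s' \rangle
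= \langle \kappa_Z(\partial), \tilde{s} \rangle
= \langle q^{\ast}\kappa_Y(\partial), s'' \rangle = 0.
\end{equation*}
Hence $\Tr{s'} = 0$ by \eqref{equation:KS-onto}.

Choose $x \in X$ so that $p$ and $q$ are unramified at all points of $p^{-1}(x)$. The value of $\Tr{s'}$ at $x$ is a non-zero linear form in the values of $s$ at these points. So the restriction $H^0(Z,L) \to H^0(L|_{p^{\ast}x})$ is not surjective, and $H^1(Z, L - p^{\ast}x) \neq 0$. Therefore $K_Z - L + p^{\ast}x$ is linearly equivalent to an effective divisor, which gives
\begin{equation*}
2g_z - 2 \ge b(2g-2) + a(2h-2) - b.
\end{equation*}
By symmetry the last term $b$ may be replaced by $a$.
\end{proof}

For rigid nets we use a ruled surface over $X$. The passage from moduli to sections of the normal sheaf modulo torsion follows Arbarello-Cornalba~\cite{AC}.

\begin{lemma}\label{lemma:ruled}
If $r = 2$, $3a = 2g+6$, and $b < 2l$, then
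\begin{equation*}
g_z - 1 \ge 2a(h-1) + b\left(g - 1 - \tfrac{a}{2}\right).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:BN}, $G_a^2(X)$ is finite. Hence the net on $X$ is defined over $F_X$, and we may choose $s_0, s_1, s_2$ in \eqref{equation:equation-of-Z} over $F_X$. Since the net is base-point-free,
\begin{equation*}
S = \{ (x,w) \in X \times \PP^2 : s_0(x)w_0 + s_1(x)w_1 + s_2(x)w_2 = 0 \}
\end{equation*}
is a smooth ruled surface over $X$. Both $S$ and its projection $\pi : S \to \PP^2$ are defined over $F_X$. Set
\begin{equation*}
\psi = (t_0 : t_1 : t_2) : Y \to \PP^2, \qquad j = (p, \psi \circ q) : Z \to S.
\end{equation*}
Then $\pi \circ j = \psi \circ q$. By adjunction, $K_S$ is the restriction of $(K_X + A) \boxtimes \OO(-2)$. So $\deg{j^{\ast}K_S} = b(2g-2+a) - 2ab$, and
\begin{equation}\label{equation:deg-N_j}
\deg{N_j} \le 2g_z - 2 - b(2g-2-a).
\end{equation}

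The morphism $\psi$ is birational onto its image. Indeed, by the usual count of moduli, a very general curve of genus at least $2$ has no morphism of degree at least $2$ onto a curve of positive genus. So if $\psi$ were not birational, it would have degree at least $l$ over a rational plane curve of degree at least $2$, which contradicts $b < 2l$.

\textit{Claim}. The sections $n_{\psi}(\partial)$ with $\partial \in \Der(\CC/F_X)$ form a space of dimension at least $3h-3$: By \eqref{equation:KS-onto} it suffices to show that $n_{\psi}(\partial) = 0$ implies $\kappa_Y(\partial) = 0$. If $n_{\psi}(\partial) = 0$, then $\partial$ extends to a derivation of $\CC(Y)$ which kills $t_1/t_0$ and $t_2/t_0$. Let $P$ be the irreducible affine equation of $\psi(Y)$, scaled so that one coefficient is $1$. The polynomial obtained by applying $\partial$ to the coefficients of $P$ then vanishes on $\psi(Y)$. So it is a constant multiple of $P$, and the constant is zero by the scaling. Thus $\psi(Y)$ and its normalization $Y$ are defined over the kernel of $\partial$. This proves the claim.

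Let $M \subset N_{\psi}$ be the invertible subsheaf generated by these sections. Since $h^0(Y,M) \ge 3h-3 > h$, the sheaf $M$ is non-special, and hence $\deg{M} \ge 4h-4$. The differential of $\pi$ induces a homomorphism of line bundles $N_j \to q^{\ast}N_{\psi}$. It sends $n_j(\partial)$ to $q^{\ast}n_{\psi}(\partial)$, because $\pi$ is defined over $F_X$. Its image therefore contains $q^{\ast}M$, so that
\begin{equation*}
\deg{N_j} \ge a(4h-4).
\end{equation*}
Together with \eqref{equation:deg-N_j}, this gives the assertion.
\end{proof}

\begin{proposition}\label{proposition:r>=2}
If $r \ge 2$, then $g_z \ge \gamma$. The inequality is strict if $g, h \ge 4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:BN} we have $3a \ge 2g+6$ and $3b \ge 2h+6$, and equality in either of them forces $r = 2$.

Suppose first that $3a \ge 2g+7$ and $3b \ge 2h+7$. Lemma~\ref{lemma:adjoint} gives
\begin{equation*}
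g_z - 1 \ge b\left(g - \tfrac{5}{4}\right) + a\left(h - \tfrac{5}{4}\right) \ge \tfrac{4}{3}gh + \tfrac{3}{2}(g+h) - \tfrac{35}{6}.
\end{equation*}
Subtracting \eqref{equation:gamma}, we get, up to exchanging $X$ and $Y$,
\begin{equation*}
12(g_z - \gamma) \ge
\begin{cases}
gh + 6g + 6h - 22 & \text{if $g$ and $h$ are even}, \\
h(g-3) + 6g - 10 & \text{if $g$ is odd and $h$ is even}, \\
(g-3)(h-3) + 12\nu - 70 & \text{if $g$ and $h$ are odd}.
\end{cases}
\end{equation*}
The right-hand side is positive if $\nu \neq 5$, and it is at least $-10$ if $\nu = 5$. Since $g_z - \gamma$ is an integer, the assertion follows.

By symmetry we may now assume that $3a = 2g+6$. Then $r = 2$, the genus $g$ is divisible by $3$, and $a \ge k+1$.

\textit{Case 1}: $b \ge 2l$. By Lemma~\ref{lemma:adjoint}, $g_z - 1 \ge 2l(g - \frac{3}{2}) + (k+1)(h-1)$. Hence
\begin{equation*}
g_z - \gamma \ge l(g-2-k) + h - 1 + \nu
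\end{equation*}
by \eqref{equation:gamma}. If $g \ge 6$, then $k \le g-2$ and the right-hand side is positive. If $g = 3$, it equals $\nu - 3 - \epsilon_y = 1$. Note that $h = 2$ always falls under this case.

\textit{Case 2}: $b < 2l$ and $h \ge 4$. We have $g - 1 - \frac{a}{2} = \frac{2}{3}g - 2 \ge 0$ and $b \ge \frac{2}{3}h + 2$. So Lemma~\ref{lemma:ruled} gives $g_z - 1 \ge \frac{16}{9}gh + \frac{8}{3}h - 8$. By \eqref{equation:gamma-crude},
\begin{equation*}
g_z - \gamma \ge \frac{g(19h-63)}{36} + \frac{11h}{12} - 4 \ge \frac{13}{12} + \frac{11}{3} - 4 > 0.
\end{equation*}

\textit{Case 3}: $b < 2l$ and $h = 3$. Here $b$ is $4$ or $5$. If $g = 3$, then $a = 4$ and Lemma~\ref{lemma:ruled} gives $g_z \ge 17 = \gamma$. Let $g \ge 6$. If $b = 4$, then $3b = 2h+6$, so Case~1 or Case~2 applies with $X$ and $Y$ exchanged. If $b = 5$, then Lemma~\ref{lemma:adjoint} and $\nu \ge 4$ give
\begin{equation*}
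g_z - \gamma \ge 2(g-1) + 2a - 5k + \nu - \tfrac{5}{2} \ge \tfrac{5}{6}g - 4 > 0. \qedhere
\end{equation*}
\end{proof}

Suppose next that $r = 1$. Then $\overline{Z}$ is the fiber product of morphisms $\alpha : X \to \PP^1$ and $\beta : Y \to \PP^1$ of degrees $a$ and $b$. By adjunction on $X \times Y$,
\begin{equation}\label{equation:genus-fiber-product}
g_z - 1 = ab + b(g-1) + a(h-1) - \delta,
\end{equation}
where $\delta$ is the sum of the $\delta$-invariants of the singular points of $\overline{Z}$. At a point where $\alpha$ and $\beta$ have ramification indices $e$ and $f$, the curve $\overline{Z}$ has the local equation $x^e = y^f$, whose $\delta$-invariant is
\begin{equation}\label{equation:local-delta}
\delta(e,f) = \tfrac{1}{2}\bigl( (e-1)(f-1) + \gcd(e,f) - 1 \bigr).
\end{equation}
Let $\rho = 2a-g-2$ and $\sigma = 2b-h-2$ be the Brill-Noether numbers of the two pencils.

\begin{lemma}\label{lemma:delta}
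$\delta \le \sigma \cdot \min\left(\rho, \frac{a}{2} - 1\right) + \rho + \sigma + 3$.
\end{lemma}

\begin{proof}
For $t \in \PP^1$, set $m_t = a - \card{\alpha^{-1}(t)}$ and $n_t = b - \card{\beta^{-1}(t)}$. By the Riemann-Hurwitz formula, $\sum m_t = 3g + \rho$ and $\sum n_t = 3h + \sigma$. Set
\begin{equation*}
T = \Sigma_{\alpha} \cap \Sigma_{\beta}, \qquad u = \sum_{t \in T} (m_t - 1), \qquad v = \sum_{t \in T} (n_t - 1).
\end{equation*}
Then $\card{\Sigma_{\alpha}} \le 3g + \rho - u$ and $\card{\Sigma_{\beta}} \le 3h + \sigma - v$. Hence Lemma~\ref{lemma:branch}(a) gives
\begin{equation}\label{equation:count}
u \le \rho, \qquad v \le \sigma, \qquad u + v + \card{T} \le \rho + \sigma + 3.
\end{equation}

By \eqref{equation:local-delta}, we have $\delta(1,f) = 0$ and $\delta(e,f) \le \frac{1}{2}e(f-1)$. The ramification indices $e \ge 2$ of $\alpha$ over $t$ add up to at most $\min(2m_t, a)$. So the singular points over $t \in T$ contribute at most $c_t n_t$ to $\delta$, where $c_t = \min(m_t, \frac{a}{2})$, and there are no other singular points. Therefore
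\begin{equation*}
\delta \le \sum_{t \in T} c_t n_t \le \sum_{t \in T} (c_t - 1)(n_t - 1) + u + v + \card{T}.
\end{equation*}
Since $0 \le c_t - 1 \le \min(u, \frac{a}{2} - 1)$, the assertion follows from \eqref{equation:count}.
\end{proof}

\begin{proposition}\label{proposition:r=1}
If $r = 1$, then $g_z \ge \gamma$. The inequality is strict if $g, h \ge 4$ and $(a,b) \neq (k,l)$.
\end{proposition}

\begin{proof}
Suppose first that $a > g$ and $b > h$. We may assume that $g \le h$. Lemma~\ref{lemma:delta} gives $\delta \le \frac{a}{2}\sigma + \rho + 3$. Hence, by \eqref{equation:genus-fiber-product},
\begin{equation*}
g_z - 1 \ge (b+1)(g-1) + a\left(\tfrac{3}{2}h - 2\right) \ge \tfrac{5}{2}gh + \tfrac{1}{2}h - 4.
\end{equation*}
If $h = 2$, this reads $g_z \ge 8$, while $\gamma = 6$. If $h \ge 3$, then \eqref{equation:gamma-crude} gives $4(g_z - \gamma) \ge 5gh - 7g - 5h > 0$.

In the remaining case we may assume by symmetry that $b \le h$. By Lemma~\ref{lemma:delta}, $\delta \le (\rho+1)(\sigma+1) + 2$. So $g_z - 1 \ge \Phi(a,b)$, where
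\begin{equation*}
\Phi(a,b) = ab + b(g-1) + a(h-1) - (2a-g-1)(2b-h-1) - 2.
\end{equation*}
We have
\begin{equation*}
\Phi(a+1,b) - \Phi(a,b) = 3(h-b) + 1, \qquad \Phi(a,b+1) - \Phi(a,b) = 3(g-a) + 1.
\end{equation*}
Since $b \le h$ and $k \le g$, it follows that $\Phi(a,b) \ge \Phi(k,b) \ge \Phi(k,l)$, and that $\Phi(a,b) > \Phi(k,l)$ unless $(a,b) = (k,l)$.

If $\nu \neq 5$, then $\nu = (\epsilon_x + 1)(\epsilon_y + 1) + 2$, so $\Phi(k,l) = \gamma - 1$ and we are done. If $\nu = 5$, then $\Phi(k,l) = \gamma - 2$, and only $(a,b) = (k,l)$ is left to consider. Exchanging the curves if necessary, we then have $g = a = 3$ and $\rho = \sigma = 1$. Lemma~\ref{lemma:delta} gives $\delta \le \frac{11}{2}$. Hence $\delta \le 5$ and $g_z \ge \gamma$.
\end{proof}

\begin{theorem}\label{theorem:lower-bound}
Let $X$ and $Y$ be very general curves of genera $g, h \ge 2$. Then every common cover has genus at least $\gamma$. If $g, h \ge 4$, then a common cover of genus $\gamma$ is the normalization of the fiber product of morphisms to $\PP^1$ of degrees $k$ and $l$.
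\end{theorem}

\begin{proof}
A common cover which is not a correspondence has degree at least $2$ over a correspondence. The latter has genus at least $2$, so the former has strictly larger genus. Now apply Propositions~\ref{proposition:r>=2} and~\ref{proposition:r=1}.
\end{proof}


\section{Common covers of minimal genus}\label{sec:construction}

Let $\alpha : X \to \PP^1$ have degree $k$. Its ramification divisor has degree $3g + \epsilon_x$, and it has at least $3g$ branch points by Lemma~\ref{lemma:branch}(a). So there are two possibilities. Either $\alpha$ has $3g + \epsilon_x$ ramified fibers, all of type $(2)$; or $g$ is odd and $\alpha$ has exactly $3g$ ramified fibers, one of type $(3)$ or $(2,2)$ and the others of type $(2)$.

The next lemma is a standard enumerative fact. We recall the computation.

\begin{lemma}\label{lemma:(2,2)}
If $g \ge 5$ is odd, then some morphism $X \to \PP^1$ of degree $k$ has a fiber of type $(2,2)$. If $g = 3$, then some such morphism has a fiber of type $(3)$.
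\end{lemma}

\begin{proof}
If $g = 3$, then $X$ is a plane quartic. A flex line cuts out a divisor $3P + Q$, and we project from $Q$.

Let $g = 2m+1$ with $m \ge 2$, so that $k = m+2$. In the symmetric product $X_k$, the divisors which move in a pencil form a subvariety $X_k^1$ of codimension $m$. With the usual notation, its class is
\begin{equation*}
\frac{\theta^m}{m!} - \frac{x\theta^{m-1}}{(m-1)!};
\end{equation*}
ACGH~\cite[VII, \S5]{ACGH}. Define $\phi : X_2 \times X_{m-2} \to X_k$ by $\phi(D,E) = 2D + E$. By the formula for diagonal mappings in ACGH~\cite[VIII, \S5]{ACGH}, the degree of $\phi^{\ast}(x^{m-i}\theta^i)$ is $\frac{g!}{(g-i)!}$ times the coefficient of $t_1^2 t_2^{m-2}$ in $(2t_1 + t_2)^{m-i}(4t_1 + t_2)^i$. Hence
\begin{equation*}
\deg{\phi^{\ast}[X_k^1]} = 8m(m-1)\binom{g}{m} - 8(m-1)^2\binom{g}{m-1} > 0.
\end{equation*}
So some divisor $2D + E$ moves in a pencil, which is base-point-free because $k$ is the gonality. This divisor is supported on at most $k-2$ points. By the description of ramified fibers above, it is supported on exactly $k-2$ points. Thus $D + E$ is reduced and the fiber has type $(2,2)$.
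\end{proof}

\begin{lemma}\label{lemma:cross-ratio}
Suppose that $g \ge 3$ is odd and that $\lambda \in \CC$ is transcendental over $F_X$. Then some morphism $X \to \PP^1$ of degree $k$ has fibers of type $(2)$ over $0$, $1$, $\infty$, and $\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:BN}, $X$ has uncountably many pencils of degree $k$. Since $F_X$ is countable and $X$ has finitely many automorphisms, only countably many morphisms $X \to \PP^1$ have all their branch points in $\PP^1(F_X)$. So there is a morphism $\alpha$ of degree $k$ branched over $0$, $1$, $\infty$, and some $\lambda' \notin F_X$. By Lemma~\ref{lemma:branch}(b), it has more than $3g$ branch points. Hence all its ramified fibers have type $(2)$. Now conjugate $\alpha$ by an automorphism of $\CC$ over $F_X$ which sends $\lambda'$ to $\lambda$. This does not change $X$.
\end{proof}

\begin{theorem}\label{theorem:example}
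Let $X$ and $Y$ be very general curves of genera $g, h \ge 2$. Then they have a common cover of genus $\gamma$.
\end{theorem}

\begin{proof}
Let $\alpha : X \to \PP^1$ and $\beta : Y \to \PP^1$ have degrees $k$ and $l$. Their fiber product has degree $k$ over $Y$. Each of its components dominates both curves, and so has degree at least $k$ over $Y$. Hence the fiber product is reduced and irreducible, and its normalization has genus $\gamma + \nu - \delta$ by \eqref{equation:genus-fiber-product}. In view of Theorem~\ref{theorem:lower-bound}, it suffices to arrange that $\delta \ge \nu$.

By \eqref{equation:local-delta}, a common branch point contributes to $\delta$ as follows.
\begin{center}
\begin{tabular}{c|cccc}
types of the two fibers & $(2),(2)$ & $(2,2),(2)$ & $(3),(3)$ & $(2,2),(2,2)$ \\ \hline
contribution & $1$ & $2$ & $3$ & $4$
\end{tabular}
\end{center}
By Lemma~\ref{lemma:(2,2)}, we may choose $\alpha$ so that its fibers over $1$ and $\infty$ have type $(2)$, while its fiber over $0$ has type $(2)$ if $g$ is even, type $(3)$ if $g = 3$, and type $(2,2)$ if $g \ge 5$ is odd. Choose $\beta$ in the same way. If neither genus is $3$, then $\delta$ is at least $3$, $4$, or $6$ according as none, one, or both of the genera are odd. If $g = h = 3$, then $\delta \ge 5$. In all these cases $\delta \ge \nu$.

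It remains to treat $g = 3$ and $h \neq 3$. Keep $\beta$ as above. It has exactly $3h$ branch points; let $\lambda$ be one of them other than $0$, $1$, $\infty$. By Lemma~\ref{lemma:branch}(b), $\lambda$ lies in $F_Y \setminus \Qbar$, so it is transcendental over $F_X$. Replace $\alpha$ by the morphism of Lemma~\ref{lemma:cross-ratio}. The four common branch points give $\delta \ge 4$ if $h$ is even and $\delta \ge 5$ if $h$ is odd.
\end{proof}

Theorems~\ref{theorem:lower-bound} and~\ref{theorem:example} together prove the Main Theorem.

\begin{remark}\hfill
\begin{enumerate}[(a)]
\item For $g, h \ge 2$, the formula for $\covgenus(X,Y)$ holds on a dense Zariski open subset of $M_g \times M_h$, and hence for some pairs of curves over $\Qbar$. Indeed, by the Riemann-Hurwitz formula, a bound on $g_z$ bounds the degrees of $p$ and $q$. So the pairs with a given joint covering genus form a constructible set.

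\item We do not determine the least \emph{gonality} of a common cover, which is the subject of Lazarsfeld-Martin~\cite[Conjecture~C]{LM}.
\end{enumerate}
\end{remark}


\section{Common covers of an elliptic curve and another curve}\label{sec:elliptic}

We finally allow $X$ to have genus $1$. The description of correspondences by the invariants $(r,a,b)$ remains valid, and so do \eqref{equation:genus-fiber-product} and \eqref{equation:local-delta}.

\begin{theorem}\label{theorem:elliptic}
Let $X$ and $Y$ be very general curves of genera $1$ and $h \ge 1$. Then $\covgenus(X,Y) = 2$ if $h = 1$, and $\covgenus(X,Y) = 3h-2$ if $h \ge 2$.
\end{theorem}

\begin{proof}
Let $h = 1$. By \eqref{equation:Pic} the two curves are not isogenous, so a common cover has genus at least $2$. Two double coverings of $\PP^1$ with three common branch points give a common cover of genus $2$.

Let $h \ge 2$ and let $Z$ be a correspondence. If $a \ge 3$, then $g_z - 1 \ge 3(h-1)$ by the Riemann-Hurwitz formula for $q$. Otherwise $a = 2$ and $r = 1$, and we use the notation from the proof of Lemma~\ref{lemma:delta}. Now $\card{\Sigma_{\alpha}} = 4$, and the field generated by $F_X$ and $F_Y$ has transcendence degree $3h-2$. The proof of Lemma~\ref{lemma:branch} therefore gives
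\begin{equation*}
3h + 1 \le \card{\Sigma_{\alpha} \cup \Sigma_{\beta}} \le 4 + (3h + \sigma - v) - \card{T}.
\end{equation*}
Hence $\delta \le \sum_{t \in T} n_t = v + \card{T} \le \sigma + 3$. By \eqref{equation:genus-fiber-product},
\begin{equation}\label{equation:elliptic}
g_z - 1 = 2b + 2(h-1) - \delta \ge 2b + 2(h-1) - (\sigma + 3) = 3h-3.
\end{equation}

Conversely, let $\alpha : X \to \PP^1$ be a double covering branched over $0$, $1$, $\infty$, and $\lambda$. Then $\lambda$ is transcendental over $F_Y$. If $h$ is even, choose $\beta : Y \to \PP^1$ of degree $l$ branched over $0$, $1$, and $\infty$. If $h$ is odd, apply Lemma~\ref{lemma:cross-ratio} to $Y$ and choose $\beta$ branched over $\lambda$ as well. The fiber product is irreducible, as in the proof of Theorem~\ref{theorem:example}, and $\delta \ge \sigma + 3$ in both cases. So equality holds in \eqref{equation:elliptic}.
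\end{proof}


\end{document}
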